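\documentclass[a4paper]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{thmA}{Theorems \ref{thm:surgery} and \ref{thm:no4d}}
\newtheorem*{thmB}{Theorem \ref{thm:deRham}}
\newtheorem*{thmC}{Theorems \ref{thm:charp} and \ref{thm:quantum}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\unit}{\mathbf 1}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\cZ}{\mathcal Z}
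\newcommand{\bA}{\mathbb A}
\newcommand{\bK}{\mathbb K}
\newcommand{\sW}{\mathsf W}
\newcommand{\sh}{\mathsf h}
\newcommand{\fg}{\mathfrak g}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Vect}{Vect}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\DMod}{DMod}
\DeclareMathOperator{\thick}{thick}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\id}{id}

\title{Derived Crane--Yetter theory and the support variety}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Crane--Yetter theory of the derived category $\Ind D^b(\cA)$ of a modular tensor category $\cA$, and answer two questions of Negron about it.

For every $\cA$, the value on a connected 3-cobordism depends only on its boundary, up to a shift. Nevertheless, the theory does not extend to dimension four, even as a non-compact theory, unless $\cA$ is semisimple. For small quantum groups we compute it: the sphere is sent to a category of D-modules on the nilpotent cone, and every closed connected 3-manifold is sent to a line. In positive characteristic, these 3-manifolds can all be sent to zero.
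\end{abstract}
\tableofcontents

\section{Introduction}
The Crane--Yetter theory of a modular tensor category is an invertible 4-TQFT. In particular it assigns a line to every closed 3-manifold. This remains true for non-semisimple categories \cite{BJSS,CGHP}, where the theory is built from projective objects.

Negron has recently constructed a 3-TQFT whose labels are arbitrary objects of the bounded derived category \cite{Neg}. He asks what becomes of Crane--Yetter theory in the derived setting. First:
\begin{quote}\it\centering
Is derived Crane--Yetter theory a non-compact 4-dimensional theory?
\end{quote}
We show in Section \ref{sec:surgery} that it never is, outside the semisimple case. Second:
\begin{quote}\it\centering
Are its values on some 3-manifolds non-invertible?
\end{quote}
We show in Section \ref{sec:surgery} that all closed connected 3-manifolds have the same value up to a shift, so there is only one complex to compute. In Section \ref{sec:deRham} we express it in terms of the support variety, under a hypothesis which we verify in examples in Section \ref{sec:examples}. The answer is no for small quantum groups, and it can be yes in positive characteristic.

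\subsection{Context}
\paragraph{The derived theory} We work with the cocompletion $\cD=\Ind D^b(\cA)$ of the bounded derived category. It is rigid, and it treats projective and non-projective objects alike. The unbounded derived category is a proper ideal of $\cD$ when $\cA$ is not semisimple, and our results are not about its theory.

Factorization homology \cite{AF,BBJ} attaches to $\cD$ a monoidal category $\cH$ on the circle and a bimodule on each surface. By the cobordism hypothesis \cite{Lur}, rigidity should extend this assignment to framed 3-manifolds; see \cite{BJS} for the abelian case. We do not construct the extension. Our theorems apply to any extension, framed or oriented, and use only its values on the circle and the disk. The computations of Sections \ref{sec:circle}, \ref{sec:deRham} and \ref{sec:examples} concern categories that are defined without it.

\paragraph{Invertibility} In the abelian setting, non-degeneracy of the braiding is equivalent to the circle category being the category of all endofunctors of $\cA$ \cite{BJSS}. We will see that $\cH$ is only a full subcategory of $\End(\cD)$. This is enough to run a surgery argument in the spirit of \cite{SP}. Invertibility for derived categories of sheaves is studied in \cite{SVD}.

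\paragraph{Categorified differential operators} For a scheme $Y$, the integral kernels supported near the diagonal form a monoidal category which is Morita equivalent to D-modules on $Y$ \cite{Ber,BLR}. We show that $\cH$ is a category of this kind, with the support variety of $\cA$ in the role of $Y$. The closest earlier computation we know is Markarian's, of the factorization homology of Weyl $n$-algebras \cite{Mar}, which corresponds to a symplectic vector space.

\subsection{Results}
Let $\cZ$ be a derived Crane--Yetter theory of $\cA$, in the sense of Definition \ref{def:CY}.

\paragraph{General properties} These hold in any characteristic, with no assumption on cohomology.
\begin{thmA}
Up to a shift, the value of $\cZ$ on a connected 3-cobordism depends only on its boundary. All connected null-bordant surfaces are assigned equivalent categories.

If $\cA$ is not semisimple, then $\cZ$ is not invertible, and it does not extend to a non-compact 4-dimensional theory.
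\end{thmA}

\paragraph{The support variety} Suppose that $\Ext^*(\unit,\unit)$ is finite over a polynomial ring $R$, and let $X\subseteq\operatorname{Spec}R$ be its support. We write $\DMod_X$ for the category of dg modules, supported on $X$, over the graded ring of differential operators of $R$. We need one more condition, that $R$ is \emph{separating}, see Definition \ref{def:sep}.
\begin{thmB}
If $R$ is separating, then $\cZ(S^2)\simeq\DMod_X$, and every closed connected 3-manifold $M$ satisfies $\cZ(M)\simeq\HH_*(\DMod_X)$ up to a shift. Over $\mathbb C$, this complex is the Borel--Moore homology of $X$.
\end{thmB}

\paragraph{Examples} The next statements have no such hypothesis.
\begin{thmC}
For the Drinfeld double of $\mathbb Z/p$ in characteristic $p$, one has $\cZ(M)=0$ for every closed connected $M$.

For the small quantum group $u_q(\fg)$, with $q$ as in Section \ref{ssec:quantum}, one has $\cZ(S^2)\simeq\DMod_{\cN}$, where $\cN$ is the nilpotent cone of $\fg$. The complex $\cZ(M)$ is one-dimensional for every closed connected $M$.
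\end{thmC}

\subsection{Future directions}
We do not compute the shifts, which may depend on the framing. We also do not know whether every modular category with finitely generated cohomology admits a separating $R$. If so, then over $\mathbb C$ the second question asks whether the link of the vertex of $X$ can fail to be a rational homology sphere.

\section{Background}
\subsection{Rigid categories}
Let $k$ be an algebraically closed field. Our large categories are presentable stable $k$-linear $\infty$-categories, and functors between them are continuous unless we say otherwise. We write $\Hom$ for mapping complexes, $\cM^\vee=\Fun(\cM,\Vect)$ for duals, and $F^R$ for right adjoints. A \textbf{localizing ideal} is a full stable subcategory closed under colimits and under tensoring with any object.

A compactly generated monoidal category $\cR$ is \textbf{rigid} if its compact and dualizable objects coincide. We use the following facts from \cite[Ch.~1, \S9]{GR}.
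\begin{description}
\item[(R1)] A continuous right adjoint of an $\cR$-linear functor is $\cR$-linear.
\item[(R2)] For an $\cR$-module $\cM$, composing with $\Hom(\unit,-)$ gives an equivalence $\Fun_\cR(\cM,\cR)\to\cM^\vee$.
\item[(R3)] The functor $\cR\to\cR\otimes_{\cR\otimes\cR^{op}}\cR$ has a continuous conservative right adjoint. The resulting monad is the two-sided action of $m^R(\unit)$, where $m$ is the tensor product.
\end{description}

\subsection{The derived category of a modular category}
Let $\cA$ be a \textbf{modular tensor category}, i.e.\ a finite ribbon category with trivial M\"uger center. By \cite{Shi}, the last condition says that the Drinfeld map
$$\int^{V\in\cA}V^*\otimes V\longrightarrow\int_{N\in\cA}N\otimes N^*,$$
defined by the double braiding, is invertible.

Put $\cD=\Ind D^b(\cA)$. It is a rigid framed $\mathbb E_2$-algebra, see \cite{Neg}. Let $\cD_0\subseteq\cD$ be the localizing ideal generated by the projective objects. By \cite{Kra}, $\cD$ is the homotopy category of complexes of injectives and $\cD_0^\perp$ consists of the acyclic ones. Compact objects are represented by bounded below complexes of injectives, so
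\begin{equation}\label{eq:complete}
\Hom(Q,N)=0\quad\text{for }Q\in\cD_0^\perp\text{ and }N\text{ compact}.
\end{equation}
In particular, $\cD_0^\perp$ has no non-zero compact object.

We identify $\End(\cD)$ with $\cD\otimes\cD=\Ind D^b(\cA\boxtimes\cA)$ by
$$V\boxtimes U\longmapsto V\otimes\Hom(\unit,U\otimes-).$$
The functor $m:\cA\boxtimes\cA\to\cA$ is exact and has an exact right adjoint \cite[Ch.~7]{EGNO}. The endofunctor $V\otimes-$ corresponds to $m^R(V)$. In particular $\id_\cD$ corresponds to the object $\bA=m^R(\unit)$ of $\cA\boxtimes\cA$. One has $(V\boxtimes U)\otimes\bA\simeq m^R(V\otimes U)$, and $\bA^*\simeq m^R(I)$ for an invertible object $I$ \cite{ENO}.

\subsection{Derived Crane--Yetter theories}
Let $\cH=\int_{S^1\times[0,1]}\cD$, which is monoidal by stacking annuli. It acts on $\cD=\int_{D^2}\cD$, and we write
$$\Phi:\cH\longrightarrow\End(\cD)$$
for the action. A radial strip in the annulus gives a monoidal functor $\iota:\cD\to\cH$ with $\Phi\iota(V)=V\otimes-$.

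Let $\operatorname{Bord}$ be the bicategory of closed 1-manifolds, 2-cobordisms and 3-cobordisms with corners, either all oriented or all 3-framed. We write $S^1$ for the boundary of the disk $\operatorname{cup}:\emptyset\to S^1$. The disk $\operatorname{cap}:S^1\to\emptyset$ is both a left and a right adjoint of $\operatorname{cup}$, see \cite{SP}. One adjunction has the 2-handle as unit and the 3-handle as counit. The other has the 0-handle as unit and the 1-handle as counit.

\begin{definition}\label{def:CY}
Let $\operatorname{Mor}$ be the bicategory of monoidal categories, bimodule categories, and isomorphism classes of bimodule functors. A \textbf{derived Crane--Yetter theory} of $\cA$ is a symmetric monoidal 2-functor $\cZ:\operatorname{Bord}\to\operatorname{Mor}$ with $\cZ(S^1)=\cH$ and $\cZ(\operatorname{cup})=\cD$.
\end{definition}
Such a theory assigns a category to a closed surface, and a complex, up to quasi-isomorphism, to a closed 3-manifold.

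\section{The circle category}\label{sec:circle}
We begin with a derived form of the cofactorizability property of \cite{BJSS}.

\begin{proposition}\label{prop:ff}
The category $\cH$ is rigid, and $\Phi$ is fully faithful and preserves compact objects. Its image is the localizing ideal of $\cD\otimes\cD$ generated by $\bA$, and this ideal contains $\cD_0\otimes\cD_0$.
\end{proposition}
\begin{proof}
Cutting the annulus along two radial arcs gives $\cH\simeq\cD\otimes_{\cD\otimes\cD^{op}}\cD$ by excision, with $\iota$ as the canonical functor. By (R3), the dualizable objects $\iota(V)$, for $V\in\cA$, are compact generators of $\cH$. So $\cH$ is rigid. Moreover $\iota^R(\unit)=m(\bA)$ is the coend $C=\int^VV^*\otimes V$.

The functor $\Phi\iota=m^R$ preserves compact objects, hence so does $\Phi$. On $\cA$, the exact functor $m^R$ preserves injectives, which are the projectives. Its right adjoint is therefore exact too, and can be applied termwise to complexes. This adjoint sends $\bA$ to the end $C'=\int_NN\otimes N^*$. By (R1), the map induced by $\Phi$ on $\Hom(\iota V,\iota U)$ has the form
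$$\Hom(V,U\otimes C)\longrightarrow\Hom(V,U\otimes C')$$
for a single morphism $C\to C'$ of $\cA$.

Let us identify this morphism. The component $V^*\otimes V\to C$ corresponds to the map $\iota(V^*\otimes V)\to\unit$ which carries $V$ once around the annulus and then evaluates. Once the hole is filled by a disk labeled by $N\in\cA$, it becomes the map $V^*\otimes V\otimes N\to N$ given by the double braiding followed by evaluation. So $C\to C'$ is the Drinfeld map, up to automorphisms depending on conventions. It is invertible, and $\Phi$ is fully faithful.

The image of $\Phi$ is generated by the objects $m^R(V)$, so it is the ideal generated by $\bA$. Finally, a projective object $P$ of $\cA\boxtimes\cA$ is a summand of $P\otimes\bA^*\otimes\bA$, because evaluation is an epimorphism.
\end{proof}

From now on we identify $\cH$ with its image. Every functor in $\cH$ preserves $\cD_0$ and $\cD_0^\perp$, as this holds for the generators $V\otimes-$. The functor $\Phi^R$ is continuous, and it is $\cH$-bilinear by (R1).

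\begin{proposition}\label{prop:pic}
Every $\cH$-linear autoequivalence of $\cD$ is isomorphic, as an $\cH$-linear functor, to a shift.
\end{proposition}
\begin{proof}
Let $e\to\id$ be the colocalization of $\cD$ onto $\cD_0$. It is $\cH$-linear by (R1). Let $\alpha$ be an $\cH$-linear autoequivalence. It is $\cD$-linear via $\iota$, so it is the tensor product with an object, and it commutes with $e$.

We first consider $\cD_0$. The restriction $\cH\to\End(\cD_0)$ is monoidal. It is right adjoint to the inclusion of $\cD_0\otimes\cD_0\simeq\End(\cD_0)$ into $\cH$, so it is a quotient by a two-sided ideal. Therefore
$$\Fun_\cH(\cD_0,\cD_0)\simeq\Fun_{\End(\cD_0)}(\cD_0,\cD_0)\simeq\Vect.$$
After shifting $\alpha$, we get an $\cH$-linear isomorphism $e\simeq\alpha e$, hence a map $e\to\alpha$.

Let $e'$ be the cone of $e\to\id$. By the bar construction, the complex of $\cH$-linear maps from $e'$ to $\alpha$ is a limit of complexes $\Hom(e'N,\alpha N')$ with $N$ and $N'$ compact. These vanish by \eqref{eq:complete}. So $e\to\alpha$ extends to an $\cH$-linear map $\id\to\alpha$. Its cone sends compact objects to compact objects of $\cD_0^\perp$, and is therefore zero.
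\end{proof}

\section{Surgery invariance}\label{sec:surgery}
Let $\cZ$ be a derived Crane--Yetter theory. The first adjunction between the disks identifies $\cZ(\operatorname{cap})$ with $\cD^\vee$. It sends the 2-handle to $\Phi:\cH\to\cD\otimes\cD^\vee$ and the 3-handle to the evaluation.

\begin{lemma}\label{lem:handle}
The value of $\cZ$ on the 1-handle is a shift of $\Phi^R$.
\end{lemma}
\begin{proof}
Any bimodule functor $\cD\otimes\cD^\vee\to\cH$ induces an $\cH$-linear functor $\cD^\vee\to\Fun_\cH(\cD,\cH)$. For the 1-handle this is an equivalence, by the second adjunction.

It is an equivalence for $\Phi^R$ as well. By (R2), it suffices to check that the pairing $\Hom_\cH(\unit,\Phi^R(-))$ on $\cD\otimes\cD$ is perfect. This pairing is
$$V\boxtimes U\longmapsto\Hom(\bA,V\boxtimes U)\simeq\Hom(\unit,m^R(I\otimes V\otimes U))\simeq\Hom(\unit,I\otimes V\otimes U),$$
which is perfect because $\cD$ is rigid and $I$ is invertible.

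The two bimodule functors thus differ by an $\cH$-linear autoequivalence of $\cD^\vee$. Its transpose is a shift by Proposition \ref{prop:pic}.
\end{proof}

\begin{theorem}\label{thm:surgery}
If $M$ and $M'$ are connected 3-cobordisms between the same closed surfaces, then $\cZ(M')\simeq\cZ(M)[n]$ for some $n\in\mathbb Z$. If $\Sigma$ is a connected null-bordant closed surface, then $\cZ(\Sigma)\simeq\cZ(S^2)$.
\end{theorem}
\begin{proof}
Let $\sigma$ be the 2-endomorphism of the cylinder $\id_{S^1}$ given by the 2-handle followed by the 1-handle. It is the thickened cylinder, surgered along its core circle. By Proposition \ref{prop:ff} and Lemma \ref{lem:handle}, $\cZ(\sigma)$ is a shift of $\Phi^R\Phi\simeq\id$.

Consider first the oriented case, and let $K$ be a framed knot in $M$. Write $M$ as a tubular neighborhood of $K$ followed by its complement. Decompose the intermediate torus so that one factor is the identity cylinder on the framing curve of $K$. Inserting $\sigma$ on this factor performs surgery on $K$, and it changes $\cZ(M)$ by a shift. By the Lickorish--Wallace theorem, $M'$ is obtained from $M$ by a sequence of such surgeries.

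In the framed case, $\sigma$ can be inserted when the framing curve has the bounding spin structure, i.e.\ when the spin structure extends over the trace of the surgery. Since $\Omega_3^{\mathrm{spin}}=0$, such surgeries turn $M$ into $M'$ as a spin manifold. Two framings with the same spin structure and boundary values differ by a modification in a ball, as $\pi_2SO(3)=0$. This modification inserts a 2-automorphism of $\operatorname{cup}$, which acts by a shift by Proposition \ref{prop:pic}.

For the last claim, choose connected cobordisms $\Sigma\to S^2$ and $S^2\to\Sigma$. By the first claim, both composites are sent to shifts of the identity.
\end{proof}

We now turn to dimension four. Consider a theory defined on manifolds of dimensions 1 to 4, sending 4-cobordisms to natural transformations of bimodule functors. A \textbf{non-compact} one may omit the 4-dimensional handles of index 0 or 4, but it is defined on those of index 1, 2 and 3.

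\begin{theorem}\label{thm:no4d}
If $\cA$ is not semisimple, then $\cZ$ is not invertible and does not extend to a non-compact 4-dimensional theory.
\end{theorem}
\begin{proof}
The 4-dimensional handles of index 2 and 3 exhibit the 3-dimensional 1-handle as a right adjoint of the 3-dimensional 2-handle. Those of index 1 and 2 provide a right adjoint of the 3-dimensional 1-handle. So if $\cZ$ extends, then $\Phi^R$ has a continuous right adjoint and preserves compact objects. This is also true if $\cZ$ is invertible, as $\Phi$ is then an equivalence.

Assume that $\Phi^R$ preserves compact objects. For compact $F$, the cone of $\Phi\Phi^RF\to F$ is compact and right orthogonal to $\cH$. Since $\cH$ contains the projectives of $\cA\boxtimes\cA$, this cone is zero. Hence $\cH=\End(\cD)$.

In particular, for a projective $P\neq0$, the functor $\unit\otimes\Hom(P,-)$ preserves $\cD_0$. Then $\unit\in\cD_0$, so $\unit$ has finite projective dimension. It is therefore projective, and $\cA$ is semisimple.
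\end{proof}

\section{Differential operators on the support variety}\label{sec:deRham}
In this section we compute the category
$$\cS:=\cD^\vee\otimes_\cH\cD,$$
which is $\cZ(S^2)$ for any $\cZ$. We present both $\cS$ and $\DMod_X$ as modules over the same dg algebra.

\subsection{Hypothesis on the input category}
Let $E=\Hom(\unit,\unit)$. Assume that $H^*E$ is a finite module over $R=k[x_1,\dots,x_n]$, where the $x_i$ are cohomology classes of positive even degree. Let $X\subseteq\operatorname{Spec}R$ be its support.

We regard $R$ as a dg algebra with zero differential. Each $x_i$ gives a map of dg algebras $k[x_i]\to E$. As $E$ is an $\mathbb E_2$-algebra, their product is a map of dg algebras $R\to E$, which we fix.

Put $\delta_i=x_i\boxtimes1-1\boxtimes x_i$. An object $F\in\cD\otimes\cD$ is \textbf{$\Delta$-torsion} if the $\delta_i$ act locally nilpotently on $\Ext^*(N,F)$ for every compact $N$. It is \textbf{$\Delta$-local} if it is right orthogonal to all $\Delta$-torsion objects. We use the same terms for dg $R$-bimodules. In both settings every object has a torsion part $\Gamma_\Delta F\to F$, with local cone \cite{BIK}. The torsion bimodules form the localizing subcategory generated by $R$. The torsion objects of $\cD\otimes\cD$ form the localizing ideal generated by the Koszul object
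$$\bK=\operatorname{cone}(\delta_1)\otimes\dots\otimes\operatorname{cone}(\delta_n).$$

\begin{definition}\label{def:sep}
We say that $R$ is \textbf{separating} if $\bK\in\cH$.
\end{definition}
The $\delta_i$ act by zero on $\Ext^*(V\boxtimes U,\bA)=\Ext^*(V\otimes U,\unit)$, so $\bA$ is $\Delta$-torsion. Thus $R$ is separating exactly when $\cH$ consists of all $\Delta$-torsion objects. In that case $\Phi\Phi^R=\Gamma_\Delta$.

\begin{lemma}\label{lem:torsion}
Let $R\otimes R$ act on the object $\unit\boxtimes\unit$ in any way that induces the classes $x_i\boxtimes1$ and $1\boxtimes x_i$. Then $R\otimes_{R\otimes R}(\unit\boxtimes\unit)$ is $\Delta$-torsion. The functor $u=\Hom(\unit\boxtimes\unit,-)$, with values in $R$-bimodules, preserves $\Delta$-torsion objects and $\Delta$-local objects.
\end{lemma}
\begin{proof}
Call this object $K$, and let $N$ be compact. The Koszul resolution of $R$ gives a finite filtration of $\Ext^*(N,K)$. Its graded pieces are subquotients of the Koszul homology of the $\delta_i$ on $\Ext^*(N,\unit\boxtimes\unit)$, so they are killed by the $\delta_i$. Hence $K$ is torsion. The functor $u$ preserves torsion objects by definition. If $F$ is local, then $\Hom_{R\otimes R}(R,uF)=\Hom(K,F)=0$, so $uF$ is local.
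\end{proof}

The torsion bimodules form a monoidal subcategory of all bimodules. So $\Gamma_\Delta$ is lax monoidal, and it induces a right adjoint on algebras under $R$. We will use the following consequence.
\begin{quote}
$(\ast)$ Let $R\to B'\to B$ be maps of dg algebras. If the bimodule $B'$ is $\Delta$-torsion and the cone of $B'\to B$ is $\Delta$-local, then $B'\simeq\Gamma_\Delta B$ as dg algebras.
\end{quote}

\subsection{The category of the sphere}
Write $[\mu,V]$ for the image of $\mu\otimes V$ in $\cS$. Put $\sh=\Hom(\unit,-)\in\cD^\vee$ and $\gamma=[\sh,\unit]$. The ring $R$ acts on $\sh$ by precomposition, and hence acts on $\gamma$ and on $\sh(\unit)=E$.

\begin{proposition}\label{prop:sphere}
If $R$ is separating, then $\gamma$ is a compact generator of $\cS$, and $\End(\gamma)\simeq\Gamma_\Delta\End_k(E)$ as dg algebras.
\end{proposition}
\begin{proof}
The functor $a:\cH\to\cD$, $F\mapsto F(\unit)$, is $\cH$-linear and preserves compact objects. So $a^R$ is continuous and $\cH$-linear. Put $B=a^R(\unit)$. Tensoring this adjunction with $\cD^\vee$ shows that $\mu\mapsto[\mu,\unit]$ has a continuous right adjoint, with monad $\mu\mapsto\mu\circ B$. In particular $\gamma$ is compact.

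\emph{Generation.} Since $[\mu,V]\simeq[\mu\circ\iota V,\unit]$, the objects $[\mu,\unit]$ generate $\cS$. Consider the functor $K=\sh(-)\otimes_R\unit$. It is $\Delta$-torsion by Lemma \ref{lem:torsion}, so it lies in $\cH$. The unit is a retract of $K(\unit)=E\otimes_R\unit$. Therefore $[\mu,\unit]$ is a retract of
$$[\mu,K(\unit)]\simeq[\mu\circ K,\unit]\simeq[\sh\otimes_R\mu(\unit),\unit],$$
which lies in the localizing subcategory generated by $\gamma$.

\emph{Endomorphisms.} For $F\in\End(\cD)$, the Yoneda lemma gives
$$\Hom_{\cD^\vee}(\sh,\sh\circ F)=\Hom(\unit,F(\unit))=u(F).$$
The two copies of $\sh$ make $u(F)$ an $R$-bimodule, naturally in $F$. By Yoneda again, this structure comes from an action on $\unit\boxtimes\unit$ as in Lemma \ref{lem:torsion}. The description of the monad gives $\End(\gamma)=u(B)$.

Evaluation at $\unit$, on all of $\End(\cD)$, has a possibly discontinuous right adjoint. It sends $\unit$ to the functor $J$ whose value on a compact object $N$ is the cotensor $\unit^{\Hom(N,\unit)}$. Composing adjoints, we get $B=\Phi^RJ=\Gamma_\Delta J$.

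Any map $F(\unit)\to\unit$ induces a map of bimodules
$$u(F)=\Hom(\sh,\sh\circ F)\longrightarrow\Hom_k(\sh(\unit),\sh(F\unit))\longrightarrow\End_k(E).$$
For $F=J$ this is an equivalence. For $F=B$ it is the algebra map induced by the evaluation functor $\cS\to\Vect$, which sends $\gamma$ to $E$. So this algebra map is the image of $\Gamma_\Delta J\to J$ under $u$. We conclude by Lemma \ref{lem:torsion} and $(\ast)$.
\end{proof}

\subsection{D-modules}
Let $\sW\subseteq\End_k(R)$ be Grothendieck's graded ring of differential operators, with zero differential. In characteristic zero it is the Weyl algebra. Let $\DMod_X$ be the category of right dg $\sW$-modules whose cohomology is supported on $X$ as an $R$-module.

We will use the graded Hopkins--Neeman theorem \cite{CI}. It states that over an evenly graded commutative noetherian ring with zero differential, a perfect dg module $F'$ lies in $\thick(F)$, for $F$ perfect, whenever $\supp F'\subseteq\supp F$.

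\begin{proposition}\label{prop:dmod}
The module $E\otimes_R\sW$ is a compact generator of $\DMod_X$, and its endomorphism algebra is $\Gamma_\Delta\End_k(E)$.
\end{proposition}
\begin{proof}
We view $E$ as an $R$-bimodule, with left action coming from $\sh$ and right action coming from $\unit$. Its cohomology is finitely generated and killed by the $\delta_i$. So it is perfect and $\Delta$-torsion, and lies in $\thick(R)$ as a bimodule.

Thus $E\otimes_R\sW$ is compact. The order filtration of $\sW$ shows that it is supported on $X$. Let $N\in\DMod_X$ be right orthogonal to it, so that $\Hom_R(E,N)=0$. By Hopkins--Neeman, $N$ is right orthogonal to a Koszul complex on equations of $X$. Hence $N=0$.

For bimodules $F$ and $F'$, the functor $-\otimes_\sW R$ induces a map of bimodules
$$\Hom_\sW(F\otimes_R\sW,F'\otimes_R\sW)\longrightarrow\Hom_k(F,F').$$
We claim that its source is torsion and its cone is local when $F,F'\in\thick(R)$. It suffices to treat $F=F'=R$, where the map is $\sW\to\End_k(R)$. Put $R_j=(R\otimes R)/(\delta_1,\dots,\delta_n)^j$, a finite free $R$-module. Then
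$$\Gamma_\Delta\End_k(R)=\operatorname*{colim}_j\Hom_{R\otimes R}(R_j,\End_k(R))=\operatorname*{colim}_j\Hom_R(R_j,R)=\sW.$$
This proves the claim. Take $F=F'=E$ and apply $(\ast)$.
\end{proof}

\begin{theorem}\label{thm:deRham}
Suppose that $R$ is separating. Then $\cS\simeq\DMod_X$. For any derived Crane--Yetter theory and any closed connected 3-manifold $M$, we have $\cZ(M)\simeq\HH_*(\DMod_X)$ up to a shift. If $k=\mathbb C$, then $\HH_*(\DMod_X)\simeq H^{BM}_*(X;\mathbb C)$.
\end{theorem}
\begin{proof}
The first claim follows from Propositions \ref{prop:sphere} and \ref{prop:dmod}. The manifold $S^2\times S^1$ is the trace of the identity of $S^2$, so its value is $\HH_*(\cS)$. The second claim then follows from Theorem \ref{thm:surgery}.

Let $k=\mathbb C$, and choose homogeneous equations $f_1,\dots,f_s$ of $X$. The colocalization of $\sW$-modules onto $\DMod_X$ is the tensor product with the \v Cech complex of bimodules
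$$\Gamma_X\sW=\Big(\sW\to\bigoplus_i\sW[f_i^{-1}]\to\dots\to\sW[(f_1\cdots f_s)^{-1}]\Big).$$
Taking its trace gives $\HH_*(\DMod_X)=\HH_*(\sW,\Gamma_X\sW)$.

Let us first treat the grading of $\sW$ as an auxiliary weight. The Hochschild homology of a bimodule over the Weyl algebra is the Koszul homology of the commuting operators $\operatorname{ad}x_i$ and $\operatorname{ad}\partial_i$. On $\sW[f^{-1}]$, the operator $\operatorname{ad}x_i$ differentiates symbols in the variable $\partial_i$. So the Koszul complex of the $\operatorname{ad}x_i$ reduces to their joint kernel $R[f^{-1}]$, on which $\operatorname{ad}\partial_i$ acts as $\partial/\partial x_i$. We are left with the de Rham complex of $R[f^{-1}]$, shifted by $2n$, naturally in $f$. By Grothendieck's comparison theorem and Alexander duality,
$$\HH_j(\sW,\Gamma_X\sW)=H^{2n-j}(\mathbb C^n,\mathbb C^n\setminus X)=H_j^{BM}(X).$$

To return to the dg algebra $\sW$, we shift the part of weight $w$ by $w$. Cartan's formula for the Euler vector field shows that the homology above has weight zero, so nothing changes.
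\end{proof}

\section{Examples}\label{sec:examples}
\subsection{A theory which vanishes on closed 3-manifolds}
\begin{theorem}\label{thm:charp}
Let $\cA$ be the category of modules over the Drinfeld double of $\mathbb Z/p$, with $k$ of characteristic $p$. Then $\cZ(M)=0$ for every closed connected 3-manifold $M$.
\end{theorem}
\begin{proof}
Put $G=\mathbb Z/p$. The category $\Rep G$ is a tensor subcategory and a direct summand of $\cA$. So $H^*E=H^*(G,k)$ is finite over $R=k[x]$, where $x$ is the Bockstein of the identity of $G$. Here $X$ is the affine line.

The component of $\bA$ in $\Rep(G\times G)$ is the permutation module $k[Q]$, where $Q\simeq\mathbb Z/p$ is the quotient of $G\times G$ by the diagonal. The class $\delta$ is inflated from the periodicity class of $Q$. Its cone is therefore a shift of a two-term complex $k[Q]\to k[Q]$. Hence $R$ is separating, and $\cZ(M)$ is a shift of $\HH_*(\sW)$.

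The ring $\sW$ is the union of the matrix algebras $\End_{k[x^r]}(k[x])$, for $r$ a power of $p$. So $\HH_*(\sW)=\operatorname{colim}_r\HH_*(k[x^r])$. The term indexed by $r$ has weights divisible by $r$, so only weight zero survives. The weight zero part is spanned by the class of an idempotent of rank one, and the transition maps multiply this class by $p=0$.
\end{proof}

\subsection{Small quantum groups}\label{ssec:quantum}
Let $\fg$ be a complex semisimple Lie algebra, with simply connected group $G$ and nilpotent cone $\cN$. Let $q$ be a root of unity of odd order $\ell$, larger than the Coxeter number of each simple factor. We assume that $\ell$ is prime to the determinant of the Cartan matrix, and to 3 if there is a factor of type $G_2$. Then $\cA=u_q(\fg)\text{-mod}$ is modular. We use the following standard facts.
\begin{description}
\item[(Q1)] One has $H^*E\simeq\cO(\cN)$, $G$-equivariantly, with $\fg^*$ in degree 2, and all $\Ext^*_\cA(V,V')$ are finite modules over this ring \cite{GK}. By Kostant's theorem, $\cO(\cN)$ is the quotient of $R=\cO(\fg)$ by a regular sequence of invariants.

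\item[(Q2)] Let $\cU$ be the category of finite-dimensional type 1 modules over Lusztig's quantum group. The Frobenius twist embeds $\Rep G$ into its M\"uger center, and $\cA$ is the de-equivariantization of $\cU$ \cite{AG}. One has $\Ext^*_\cU(V,V')=\Ext^*_\cA(V,V')^G$, and every simple object of $\cA$ comes from $\cU$.

\item[(Q3)] The category $\cU$ splits into $\Rep G$-stable summands, indexed by the dot orbits of the extended affine Weyl group. For each simple reflection $s$ of the finite Weyl group, let $T_s$ be the translation functor from the orbit of $0$ to the $s$-wall. It and its left adjoint $T'_s$ are $\Rep G$-linear summands of functors $V\otimes-$. The simple modules in the orbit of $0$ that are killed by every $T_s$ are exactly the Frobenius twists. The functor $T'_sT_s$ sends the Weyl module of weight $w\cdot0$ to a module filtered by Weyl modules of weights $w\cdot0$ and $ws\cdot0$. See \cite{APW} and \cite[II.7]{Jan}.
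\end{description}
Put $\cD^G=\Ind D^b(\cU)$. By (Q2), $\cD=\cD^G\otimes_{\Rep G}\Vect$. Since $\cO(\cN)^G=\mathbb C$, the spaces $\Ext^*_\cU(V,V')$ have finite total dimension. For $V\in D^b(\cA)$, let $\supp V\subseteq\cN$ be the support of $\Ext^*(V,V)$.

\begin{lemma}\label{lem:formal}
As an associative algebra in complexes of $G$-modules, $E$ is equivalent to $\cO(\cN)$.
\end{lemma}
\begin{proof}
The category $\cD^G$ is an $\mathbb E_2$-algebra over $\Rep G$, so $E$ is an $\mathbb E_3$-algebra in complexes of $G$-modules. The map of operads $\mathbb E_1\to\mathbb E_3$ is formal \cite{LV}, so over $\mathbb C$ it factors through the commutative operad. We may thus assume that $E$ is a commutative dg algebra.

Choose an equivariant map $R\to E$ lifting the one on cohomology. It sends Kostant's invariants to coboundaries of invariant elements. It therefore extends to an equivariant map from their Koszul algebra, and this map is a quasi-isomorphism.
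\end{proof}

The next statement is a form of the classification of thick ideals expected in \cite{NP}; see also \cite{Cou} for recent work on these supports. We include a proof and make no claim of priority. The projector used in it is of the kind studied in \cite{Hog}, and its image is modeled on the description of coherent sheaves on $\cN$ in \cite{Bez}. Step 3 is the usual argument for complete intersections, see \cite{DGI}.

\begin{proposition}\label{prop:ideals}
Let $V\in D^b(\cA)$. The localizing ideal generated by $V$ contains every object of $\thick(\unit)$ with support in $\supp V$.
\end{proposition}
\begin{proof}
\emph{Step 1: a projector.} Let $T$ be the exact functor from $\cU$ to a product of copies of $\cU$ whose components are the $T_s$ and the projection away from the orbit of $0$. Let $T'$ be its left adjoint, and put $\Theta=T'T$. These functors extend to $\cD^G$ and to $\cD$. Let $\cC^G$ and $\cC$ be the kernels of $T$ in these two categories. Define $\Pi N$ as the totalization of the augmented bar complex
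\begin{equation}\label{eq:bar}
\cdots\longrightarrow\Theta^2N\longrightarrow\Theta N\longrightarrow N.
\end{equation}
This complex becomes contractible after applying $T$, and $\Hom(\Theta N,N')=0$ whenever $TN'=0$. So $\Pi$ is left adjoint to the inclusion of the kernel of $T$. It is $\Rep G$-linear, and it sends compact objects to compact objects of that kernel. By (Q3), it preserves every localizing ideal of $\cD$.

\emph{Step 2: an embedding into $E$-modules.} For $N\in\cD^G$, let $\pi(N)$ be the internal Hom from $N$ to $\unit$ over $\Rep G$. It is a $G$-equivariant dg $E$-module. For compact $N$ we have $\pi(\Pi N)=\pi(N)$, which has finitely generated cohomology. We claim that the contravariant functor $\pi$ is fully faithful on the compact objects of $\cC^G$.

It suffices to consider maps $\Pi N'\to\Pi N$ with $N,N'\in\cU$. Let $P_j$ be the truncation $\tau_{\geq-j}$ of \eqref{eq:bar}. Its cohomology is killed by $T$, so $P_j\in\thick(\Rep G)$. Let $F_j$ be the fiber of $\Pi N\to P_j$. It is a filtered colimit of bounded complexes in degrees $\leq-j$, whose terms are subquotients of the modules $\Theta^iN$.

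These modules involve only finitely many simple objects. Indeed $\Theta$ is exact, and its iterates send the Weyl module of weight $w\cdot0$ to extensions of those of weights $wy\cdot0$, with $y$ in the finite Weyl group. Hence there is a constant $b$ such that $\Hom(N',F_j)$ lies in degrees $\leq b-j$ for all $j$. On the other hand, $\pi(F_j)$ lies in degrees $\geq j$. It follows that
$$\Hom(N',\Pi N)=\lim_j\Hom(N',P_j),\qquad\pi(\Pi N)=\operatorname*{colim}_j\pi(P_j).$$
For $P\in\Rep G$, and hence for $P\in\thick(\Rep G)$, the definition of $\pi$ gives $\Hom(N',P)=\Hom_{E,G}(\pi P,\pi N')$. Therefore
$$\Hom(\Pi N',\Pi N)=\lim_j\Hom_{E,G}(\pi P_j,\pi N')=\Hom_{E,G}(\pi\Pi N,\pi\Pi N'),$$
which proves the claim. Let $\cM$ be the image of these compact objects. It is a thick $\Rep G$-stable subcategory of equivariant $E$-modules.

\emph{Step 3: perfect objects.} Identify $E$ with $\cO(\cN)$ by Lemma \ref{lem:formal}, and let $\kappa=E\otimes_R-$. An object of $\cM$ is perfect over $R$, equivariantly. So $\kappa$ sends $\cM$ into the thick subcategory generated by the modules $E\otimes P$, for $P\in\Rep G$.

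The module $\operatorname{Tor}^R(E,E)$ is $E$ tensored with an exterior algebra on $G$-invariant generators. So the equivariant bimodule $E\otimes_RE$ is a finite iterated extension of shifts of $E$. It follows that $\kappa$ is a finite iterated extension of shifts of the identity, among $\Rep G$-linear endofunctors of $\cM$.

Transport $\kappa$ to the compact objects of $\cC^G$ by Step 2, extend it by colimits, and de-equivariantize. We obtain an endofunctor $\kappa'$ of $\cC$ such that, for every compact object $N$ of $\cC$,
$$\kappa'N\in\thick(N),\qquad\kappa'N\in\thick(\unit),\qquad\Hom(\kappa'N,\unit)\simeq E\otimes_R\Hom(N,\unit).$$
The second property holds because $\kappa'$ is exact and it holds on the equivariant generators.

\emph{Step 4: conclusion.} Take $N=\Pi(V\otimes V^*)$. Then $\kappa'N$ lies in the localizing ideal generated by $V$. The module $\Hom(N,\unit)=\Hom(V\otimes V^*,\unit)$ has support $\supp V$. So does $E\otimes_R\Hom(N,\unit)$, which contains it as a retract over $R$. Thus $\kappa'N$ is an object of $\thick(\unit)\simeq\operatorname{Perf}\cO(\cN)$ with support $\supp V$. We conclude by Hopkins--Neeman.
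\end{proof}

\begin{theorem}\label{thm:quantum}
Let $\cA=u_q(\fg)\text{-mod}$, and let $\cZ$ be a derived Crane--Yetter theory of $\cA$. Then $\cZ(\Sigma)\simeq\DMod_\cN$ for every connected null-bordant closed surface $\Sigma$, and $\cZ(M)$ is one-dimensional for every closed connected 3-manifold $M$.
\end{theorem}
\begin{proof}
Apply Proposition \ref{prop:ideals} to $\fg\oplus\fg$, whose category is $\cA\boxtimes\cA$, and to $V=\bA$. The module $\Ext^*(\unit\boxtimes\unit,\bA)=\cO(\cN)$ has support the diagonal of $\cN\times\cN$. It is a module over $\Ext^*(\bA,\bA)$, so $\supp\bA$ contains the diagonal. The object $\bK$ lies in $\thick(\unit\boxtimes\unit)$ and is supported on the diagonal. Hence $\bK\in\cH$, and $R=\cO(\fg)$ is separating.

By Theorems \ref{thm:surgery} and \ref{thm:deRham}, $\cZ(\Sigma)\simeq\DMod_\cN$, and $\cZ(M)$ is a shift of $H^{BM}_*(\cN;\mathbb C)$. The nilpotent cone is contractible, and it is a rational homology manifold \cite{BM}. Its Borel--Moore homology is therefore a line, in degree $2\dim\cN$.
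\end{proof}

\end{document}
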